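\documentclass[a4paper,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\re}{Re}
\newcommand\norm[1]{\left\| #1 \right\|}
\newcommand\md[1]{\left| #1 \right|}
\newcommand\p[1]{\left( #1 \right)}
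\newcommand\ip[2]{\langle #1 , #2 \rangle}

\begin{document}

\title[A sharp metric characterization of freeness]{A sharp metric characterization of freeness and Kesten's theorem for traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_1,\dots,u_N$ be unitaries in a tracial von Neumann algebra $(\M,\tau)$, with $N\geq2$. We prove that every reduced word $w$ of length $\ell\geq 1$ satisfies
$$\norm{\sum_{i=1}^N u_i\otimes \bar u_i+u_i^*\otimes \bar u_i^*}\geq 2\sqrt{2N-1}+\frac{\md{\tau(w(u))}^2}{16\,(2N-1)^{(\ell-1)/2}},$$
and that the last term is optimal up to a universal factor. This strengthens the characterization of freeness due to Cadilhac and Collins. We also extend their characterization to all countable groups, and we give a version of it for non-tracial states.
\end{abstract}

\maketitle

\section{Introduction}

Kesten \cite{Kes59a,Kes59b} proved that the spectral radius of a symmetric random walk on a countable group increases strictly when one divides by a non-amenable normal subgroup. In particular, free families in a group are recognized by a single operator norm. Motivated by the von Neumann problem for finite factors, Cadilhac and Collins \cite{CC22} showed that the same is true for unitary operators.

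Throughout, $\M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, tensor products carry the minimal norm, and $\bar u=(u^{\op})^*$. For $N\geq2$ and a tuple of unitaries $u=(u_1,\dots,u_N)$, set
$$q:=2N-1,\qquad \Lambda(u):=\norm{\sum_{i=1}^N u_i\otimes \bar u_i+u_i^*\otimes \bar u_i^*}.$$
One always has $\Lambda(u)\geq2\sqrt q$ (Pisier \cite{Pis97}), and the main theorem of \cite{CC22} states that, for unitaries in $\M$,
\begin{equation}\label{eq:CC}
u_1,\dots,u_N\ \text{are free Haar unitaries}\ \Leftrightarrow\ \Lambda(u)=2\sqrt q.
\end{equation}
The left-hand side means that $\tau(w(u))=0$ for all $w\neq e$ in the free group $\Fb_N$.

We improve \eqref{eq:CC} in three directions. The first result determines, up to a universal factor, the smallest increase of the norm forced by a non-zero moment of given length and size. We write $l(w)$ for the length of $w\in\Fb_N$.

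\begin{theorem}\label{thm:free}
Let $N\geq2$ and $\ell\geq1$.
\begin{enumerate}
\item For all unitaries $u_1,\dots,u_N\in\M$ and all $w\in\Fb_N$ with $l(w)=\ell$,
$$\Lambda(u)\geq2\sqrt q+\frac1{16}\md{\tau(w(u))}^2q^{(1-\ell)/2}.$$
\item For every $t\in[0,1]$, there are $(\M,\tau)$ and unitaries $u_1,\dots,u_N\in\M$ such that $\tau(u_1^\ell)\geq t$ and
$$\Lambda(u)\leq2\sqrt q+720\,t^2q^{(1-\ell)/2}.$$
\end{enumerate}
\end{theorem}

The second result allows any countable group $\Gamma$ and any symmetric random walk. Denote by $\lambda$ the left regular representation and by $\Rad(\Gamma)$ the largest amenable normal subgroup. For a unitary representation $\pi$ and a finite measure $\mu$, put $\pi(\mu)=\sum_g\mu(g)\pi(g)$. We call $\mu$ \emph{generating} if its support generates $\Gamma$.

\begin{theorem}\label{thm:group}
Let $\mu$ be a symmetric probability measure on a countable group $\Gamma$ and let $\pi:\Gamma\to\U(\M)$ be a homomorphism. Set $\varphi=\md{\tau\circ\pi}^2$, $\alpha=\sum_g\varphi(g)\mu(g)$ and $\beta=\norm{\lambda(\varphi\mu)}$. Then
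\begin{equation}\label{eq:group}
\norm{(\pi\otimes\bar\pi)(\mu)}\geq\norm{\lambda(\mu)}+\alpha\p{\frac{\alpha-\beta}{\alpha+\beta}}^2,
\end{equation}
the last term being $0$ if $\alpha=0$. If $\mu$ is generating, the following are equivalent:
\begin{enumerate}
\item $\tau(\pi(g))=0$ for every $g\notin\Rad(\Gamma)$,
\item $\norm{(\pi\otimes\bar\pi)(\mu)}=\norm{\lambda(\mu)}$.
\end{enumerate}
\end{theorem}

Thus, whenever $\Rad(\Gamma)$ is trivial, a single norm decides whether $\pi$ extends to a trace-preserving embedding of $L(\Gamma)$ in $\M$.

An example of Lehner, quoted in \cite{CC22}, shows that traciality cannot simply be omitted from \eqref{eq:CC}. The third result says what holds without it. Since a trace is its own only conjugate, it contains the implication $(2)\Rightarrow(1)$ above.

\begin{theorem}\label{thm:state}
Let $\mu$ be a symmetric generating probability measure on a countable group $\Gamma$, and let $\pi$ be any unitary representation such that $\norm{(\pi\otimes\bar\pi)(\mu)}=\norm{\lambda(\mu)}$. Let $\phi$ be a state on $C^*(\pi(\Gamma))$. Then the weak$^*$ closure of the set of conjugates $\phi(\pi(x)^*\,\cdot\,\pi(x))$, $x\in\Gamma$, contains a state $\phi'$ such that $\phi'\circ\pi$ vanishes outside an amenable subgroup.
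\end{theorem}

We record three consequences: a form of \eqref{eq:CC} which involves no trace, the equality case of Pisier's inequality for sums that are not self-adjoint, and a bound for matrices. Free generators are denoted by $s_1,s_2,\dots$

\begin{cor}\label{cor:notrace}
Let $u_1,\dots,u_N$ be unitaries on a Hilbert space, $N\geq2$. If $\Lambda(u)=2\sqrt q$, then $u_i\mapsto\lambda(s_i)$ extends to a $*$-homomorphism $C^*(u_1,\dots,u_N)\to C^*_r(\Fb_N)$ whose kernel contains every proper closed ideal.
\end{cor}

\begin{cor}\label{cor:pisier}
Let $n\geq3$, $c_1,\dots,c_n>0$ and $u_1,\dots,u_n\in\U(\M)$. Then
$$\norm{\sum_{i=1}^nc_i\,u_i\otimes\bar u_i}=\norm{\sum_{i=1}^nc_i\,\lambda(s_i)}$$
if and only if $u_1^*u_2,\dots,u_1^*u_n$ are free Haar unitaries.
\end{cor}

When all the $c_i$ are $1$, the right-hand side is $2\sqrt{n-1}$ by \cite{AO76}.

\begin{cor}\label{cor:matrix}
There is a universal constant $C$ with the following property. Let $N,d\geq2$, let $u_1,\dots,u_N\in M_d(\Cb)$ be unitaries, and let $\Lambda_0(u)$ be the norm of $X\mapsto\sum_iu_iXu_i^*+u_i^*Xu_i$ on the Hilbert space of traceless matrices. Then for every $w\neq e$, with $\tr$ the normalized trace,
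$$\Lambda_0(u)\geq2\sqrt q+\frac1{20}\md{\tr(w(u))}^2q^{(1-l(w))/2}-\frac{C\sqrt q}{(\log_qd)^2}.$$
\end{cor}

In particular, quantum expanders in the sense of \cite{Has07} which satisfy the Ramanujan bound $\Lambda_0(u)\leq2\sqrt q$ are asymptotically free at the rate $\md{\tr(w(u))}=O(q^{l(w)/4}/\log_qd)$.

Some comments on earlier work are in order. First, when the $u_i$ are group elements, the optimal quantitative form of Kesten's theorem comes from Paschke's work on vertex-transitive graphs \cite{Pas93}, and the equality case in Pisier's inequality is due to Lehner \cite{Leh97}. For $(q+1)$-regular unimodular random graphs, Ab\'ert, Glasner and Vir\'ag \cite{AGV16} bounded the increase of the logarithm of the spectral radius from below by the density of non-trivial $\ell$-cycles divided by $2\cdot10^{11}\,16^\ell q^{3\ell}\ell$; compare Remark \ref{rem:IRS}. For general unitaries, we know of no result beyond \eqref{eq:CC}.

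Second, Kesten's theorem was extended to invariant random subgroups in \cite{AGV14} and to uniformly recurrent subgroups by Fraczyk \cite{Fra18}. Theorems \ref{thm:group} and \ref{thm:state} are the counterparts of these results for positive definite functions. Theorem \ref{thm:group} also contains the theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO17} that traces on $C^*_r(\Gamma)$ vanish outside $\Rad(\Gamma)$, and that of Bader, Duchesne and L\'ecureux \cite{BDL16} on amenable invariant random subgroups (Remark \ref{rem:char}). In \cite{BKKO17} the representation is weakly contained in $\lambda$, whereas here only one norm is controlled. For $\pi=\lambda$, Theorem \ref{thm:state} can be obtained from the boundary methods of \cite{BKKO17,Ken20}. None of these results is used below, and neither is \eqref{eq:CC}.

Section \ref{sec:approach} sets up the test vectors on which the proofs rest. Section \ref{sec:bound} establishes the main inequality, and Section \ref{sec:main} derives the theorems and their corollaries.

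\section{A Hilbert--Schmidt approach}\label{sec:approach}

\subsection{Reformulation of the problem}

Let $\pi$ be a unitary representation of $\Gamma$ on $H$ and set $\Pi=\pi\otimes\bar\pi$. We view $H\otimes\bar H$ as the space of Hilbert--Schmidt operators on $H$, so that $\Pi(g)T=\pi(g)T\pi(g)^*$. Fix a unit vector $\xi\in H$ and put
$$\xi_x:=\pi(x)\xi,\qquad\omega_g(x):=\md{\ip{\xi_{gx}}{\xi_x}}^2=\md{\ip{\pi(x^{-1}gx)\xi}{\xi}}^2.$$
Then $0\leq\omega_g\leq1$, $\omega_{g^{-1}}=\omega_g$ and $\omega_g(gx)=\omega_g(x)$. By the \emph{tracial case} we mean that $\pi$ takes values in $\M$, $H=L^2(\M,\tau)$ and $\xi=1$. In that case $\omega_g$ is constant, equal to $\varphi(g)=\md{\tau(\pi(g))}^2$.

Let $p_x$ be the orthogonal projection onto $\Cb\xi_x$. To a non-negative $f\in\ell^2(\Gamma)$ we attach
\begin{equation}\label{eq:T}
T_f:=\Big(\sum_xf(x)^2p_x\Big)^{1/2}.
\end{equation}
We have $\norm{T_f}_2=\norm f_2$ and $\Pi(s)T_f=T_{\lambda(s)f}$. Define the \emph{defect} of $f$ at $s\in\Gamma$ by
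$$D_f(s):=\Tr(T_fT_{\lambda(s)f})-\ip{\lambda(s)f}{f},$$
and observe that $D_f(s^{-1})=D_f(s)$. Let $\Sp$ be the set of non-negative unit vectors of $\ell^2(\Gamma)$. For $f\in\Sp$ and a finite symmetric measure $\mu$,
\begin{equation}\label{eq:test}
\norm{\Pi(\mu)}\geq\ip{\Pi(\mu)T_f}{T_f}=\ip{\lambda(\mu)f}{f}+\sum_s\mu(s)D_f(s).
\end{equation}
Since $\lambda(\mu)$ is self-adjoint with non-negative entries, we also have
\begin{equation}\label{eq:sup}
\norm{\lambda(\mu)}=\sup_{f\in\Sp}\ip{\lambda(\mu)f}{f}.
\end{equation}
The problem is therefore to bound $D_f$ from below.

\subsection{Outline of the argument}

The proof in \cite{CC22} estimates high moments by counting words in $\Fb_N$. Ours examines the inequality $D_f(s)\geq0$, which is a case of the monotonicity of $\Tr(A^{1/2}B^{1/2})$ under quantum channels \cite{Lie73,Uhl77}. We show that near-equality forces the ratio $\lambda(s)f/f$ to take close values at $x$ and $y$ when $\xi_x$ and $\xi_y$ are far from orthogonal. If $\varphi(g)\neq0$, this applies to all the pairs $(x,gx)$.

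Taking $s=g$, we find that $f$ is almost invariant under $g$, and Kesten's criterion for amenability gives Theorem \ref{thm:group}. Taking $g=w$, and for $s$ the first letter of $w$, we obtain the lower bound in Theorem \ref{thm:free}. Letting $s$ and $g$ vary independently leads to Theorem \ref{thm:state}.

\subsection{Notation and standard facts}

The function
$$\kappa(v):=\p{\frac{1-v}{1+v}}^2$$
is convex and decreasing on $[0,1]$. In $\Cb[\Fb_N]$ we set $a=\sum_is_i+s_i^{-1}$, so that $\norm{\lambda(a)}=2\sqrt q$ by \cite{Kes59a}, and $\Lambda(u)=\norm{\Pi(a)}$ when $\pi(s_i)=u_i$. \emph{Kesten's criterion} \cite{Kes59b} says that a symmetric probability measure $\nu$ satisfies $\norm{\lambda(\nu)}=1$ if and only if its support generates an amenable subgroup.

If $\mu$ is a symmetric generating probability measure, then $\mu':=\sum_{j\geq0}2^{-j-1}\mu^{*j}$ is a symmetric probability measure with full support, and $\lambda(\mu')=(2-\lambda(\mu))^{-1}$. By \eqref{eq:sup}, $\norm{\lambda(\mu')}=(2-\norm{\lambda(\mu)})^{-1}$. Hence
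\begin{equation}\label{eq:full}
\norm{\Pi(\mu)}\leq\norm{\lambda(\mu)}\ \Rightarrow\ \norm{\Pi(\mu')}\leq\norm{\lambda(\mu')}.
\end{equation}

\section{Lower bound for the defect}\label{sec:bound}

\subsection{Overview}

No group is involved in the main inequality. Let $(\xi_x)_{x\in X}$ be any countable family of unit vectors, and define $T_f$ by \eqref{eq:T}. For non-negative $f,h\in\ell^2(X)$, set
$$K_{f,h}(x,y):=f(x)h(y)\p{\frac{f(x)}{f(x)+f(y)}-\frac{h(x)}{h(x)+h(y)}}^2,$$
with the value $0$ when $f(x)h(y)=0$.

\begin{prop}\label{prop:key}
For all non-negative $f,h\in\ell^2(X)$ and every permutation $\theta$ of $X$,
$$\Tr(T_fT_h)\geq\ip fh+\sum_{x\in X}\md{\ip{\xi_x}{\xi_{\theta x}}}^2K_{f,h}(x,\theta x).$$
\end{prop}

After a reduction to finite dimension (Step 0), we write $\Tr(T_fT_h)-\ip fh$ as an integral of squares (Step 1) and bound these squares two at a time (Step 2). Step 3 returns to groups. The variational expression behind Step 1 goes back to Pusz and Woronowicz \cite{PW75} and Kosaki \cite{Kos82}. The use of such integral formulas to study equality and near-equality in monotonicity theorems appears in the work of Petz \cite{Pet86} and of Carlen and Vershynina \cite{CV18}.

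\subsection{Step 0: reduction to finite dimension}

The Powers--St\o rmer inequality gives
$$\norm{T_f-T_{f'}}_2^2\leq\norm{T_f^2-T_{f'}^2}_1\leq\sum_x\md{f(x)^2-f'(x)^2},$$
so $\Tr(T_fT_h)$ is continuous in $(f,h)$. Each $K_{f,h}(x,y)$ is also continuous, because it lies between $0$ and $f(x)h(y)$. By Fatou's lemma we may assume that $f$ and $h$ have the same finite support $X_0$. Then $K_{f,h}$ vanishes outside $X_0\times X_0$. We work in the span of $(\xi_x)_{x\in X_0}$, where $T_f$ and $T_h$ are invertible.

\subsection{Step 1: an integral of squares}

For $t,b,c>0$, put
$$m_t(b,c)=\frac{b^2c^2}{b^2+t^2c^2},\qquad r_t(b,c)=\frac{t^2c^2}{b^2+t^2c^2}.$$
Omitting the arguments, we have
\begin{equation}\label{eq:scalar}
\frac{b^2}{t^2}r_t=c^2(1-r_t)=m_t,\qquad\frac{b^2}{t^2}r_t^2+c^2(1-r_t)^2=m_t,\qquad\frac2\pi\int_0^\infty m_t\,dt=bc.
\end{equation}
Let $T_f=\sum_ib_iP_i$ and $T_h=\sum_jc_jQ_j$ be the spectral decompositions. For $x\in X_0$, define the following objects, all of which depend on $t$:
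\begin{gather*}
Z=\sum_{i,j}r_t(b_i,c_j)Q_jP_i,\qquad r_x=r_t(f(x),h(x)),\\
\eta_x=Z\xi_x-r_x\xi_x,\qquad\zeta_x=Z^*\xi_x-r_x\xi_x.
\end{gather*}

\begin{lemma}\label{lem:squares}
We have
$$\Tr(T_fT_h)-\ip fh=\frac2\pi\int_0^\infty\sum_{x\in X_0}\p{\frac{f(x)^2}{t^2}\norm{\eta_x}^2+h(x)^2\norm{\zeta_x}^2}dt.$$
\end{lemma}

\begin{proof}
We compute $J_t:=t^{-2}\norm{ZT_f}_2^2+\norm{T_h(1-Z)}_2^2$ in two ways. The operators $Q_jP_i$ are pairwise orthogonal for the Hilbert--Schmidt inner product, and their sum is $1$. By \eqref{eq:scalar},
$$J_t=\sum_{i,j}m_t(b_i,c_j)\Tr(P_iQ_j),\qquad\text{so}\qquad\frac2\pi\int_0^\infty J_t\,dt=\Tr(T_fT_h).$$
On the other hand, by \eqref{eq:T},
$$J_t=\sum_{x\in X_0}\p{\frac{f(x)^2}{t^2}\norm{r_x\xi_x+\eta_x}^2+h(x)^2\norm{(1-r_x)\xi_x-\zeta_x}^2}.$$
Expand the squares. The cross terms cancel, by the first identity in \eqref{eq:scalar} and because $\re\ip{\eta_x}{\xi_x}=\re\ip{\zeta_x}{\xi_x}$. This leaves
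$$J_t=\sum_{x\in X_0}\p{m_t(f(x),h(x))+\frac{f(x)^2}{t^2}\norm{\eta_x}^2+h(x)^2\norm{\zeta_x}^2},$$
and the lemma follows by integration.
\end{proof}

\subsection{Step 2: pairs of non-orthogonal vectors}

\begin{lemma}\label{lem:pair}
For $x,y\in X_0$,
$$\frac2\pi\int_0^\infty\p{\frac{f(x)^2}{t^2}\norm{\eta_x}^2+h(y)^2\norm{\zeta_y}^2}dt\geq\md{\ip{\xi_x}{\xi_y}}^2K_{f,h}(x,y).$$
\end{lemma}

\begin{proof}
The identity $\ip{Z\xi_x}{\xi_y}=\ip{\xi_x}{Z^*\xi_y}$ reads
$$(r_y-r_x)\ip{\xi_x}{\xi_y}=\ip{\eta_x}{\xi_y}-\ip{\xi_x}{\zeta_y}.$$
Hence $\md{r_y-r_x}\md{\ip{\xi_x}{\xi_y}}\leq\norm{\eta_x}+\norm{\zeta_y}$. Since $t^2/b^2+1/c^2=1/m_t(b,c)$, the Cauchy--Schwarz inequality yields
$$\frac{f(x)^2}{t^2}\norm{\eta_x}^2+h(y)^2\norm{\zeta_y}^2\geq m_t(f(x),h(y))\,(r_y-r_x)^2\md{\ip{\xi_x}{\xi_y}}^2.$$
Substitute $t=vf(x)/h(y)$, and let $\mathbb E$ denote integration against the probability measure $\frac2\pi\frac{dv}{1+v^2}$ on $(0,\infty)$. Then
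$$\frac2\pi\int_0^\infty m_t(f(x),h(y))(r_y-r_x)^2\,dt=f(x)h(y)\,\mathbb E\big[(r_y-r_x)^2\big]\geq f(x)h(y)(\mathbb Er_y-\mathbb Er_x)^2.$$
Both $r_y$ and $r_x$ are of the form $\frac{c^2v^2}{1+c^2v^2}$, with $c=f(x)/f(y)$ and $c=h(x)/h(y)$ respectively. As $\mathbb E\frac{c^2v^2}{1+c^2v^2}=\frac c{1+c}$, the right-hand side is $K_{f,h}(x,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Sum Lemma \ref{lem:pair} over the pairs $(x,\theta x)$ lying in $X_0\times X_0$. Each $\eta_x$ and each $\zeta_y$ occurs at most once, so Lemma \ref{lem:squares} gives the result.
\end{proof}

\subsection{Step 3: translations}

We return to the setting of Section \ref{sec:approach}. With $h=\lambda(s)f$ and $\theta x=gx$, Proposition \ref{prop:key} becomes
\begin{equation}\label{eq:defect}
D_f(s)\geq\sum_{x\in\Gamma}\omega_g(x)K_{f,\lambda(s)f}(x,gx)\geq0\qquad(s,g\in\Gamma).
\end{equation}

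\begin{lemma}\label{lem:diag}
For $f\in\Sp$ and $g\in\Gamma$,
\begin{equation}\label{eq:almostinv}
\sum_x\omega_g(x)\big(f(gx)-f(x)\big)^2\leq4\sqrt{D_f(g)}.
\end{equation}
In the tracial case,
\begin{equation}\label{eq:tracial}
D_f(g)\geq\varphi(g)\,\kappa\big(\ip{\lambda(g)f}{f}\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $A=\sum_x\omega_g(x)f(x)^2$ and $B=\sum_x\omega_g(x)f(x)f(gx)$. Since $\omega_g(gx)=\omega_g(x)$, we also have $B=\sum_x\omega_g(x)f(x)f(g^{-1}x)$, and the left-hand side of \eqref{eq:almostinv} is $2(A-B)$. Thus $0\leq B\leq A\leq1$, and we may assume that $A>0$.

When $f(x)>0$, put $v_\pm(x)=f(g^{\pm1}x)/f(x)$. Then
$$K_{f,\lambda(g)f}(x,gx)=f(x)^2\p{\frac1{1+v_+(x)}+\frac1{1+v_-(x)}-1}^2.$$
For the probability measure $\omega_gf^2/A$, both $v_+$ and $v_-$ have mean $B/A$. By convexity of $v\mapsto1/(1+v)$, the expression in parentheses has mean at least $(A-B)/(A+B)\geq0$. So \eqref{eq:defect} with $s=g$ gives
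$$D_f(g)\geq A\,\kappa(B/A)\geq\frac{(A-B)^2}4.$$
This proves \eqref{eq:almostinv}. In the tracial case $A=\varphi(g)$ and $B/A=\ip{\lambda(g)f}{f}$, whence \eqref{eq:tracial}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Traces on countable groups}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $f\in\Sp$. If $\alpha>0$, then \eqref{eq:tracial} and Jensen's inequality give
$$\sum_g\mu(g)D_f(g)\geq\alpha\,\kappa\p{\frac{\ip{\lambda(\varphi\mu)f}{f}}\alpha}\geq\alpha\,\kappa(\beta/\alpha).$$
If $\alpha=0$, the left-hand side is still non-negative. Now \eqref{eq:group} follows from \eqref{eq:test} and \eqref{eq:sup}.

Assume (2). By \eqref{eq:full}, the last term of \eqref{eq:group} vanishes for the measure $\mu'$. The corresponding $\alpha'$ is positive since $\varphi(e)=1$, so $\norm{\lambda(\varphi\mu'/\alpha')}=1$. By Kesten's criterion, the support of $\varphi$ generates an amenable subgroup. This subgroup is normal because $\varphi$ is invariant under conjugation, and (1) follows.

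Assume (1), and let $\sigma$ be the representation of $\Gamma$ on $\ell^2(\Gamma/\Rad(\Gamma))$. It is weakly contained in $\lambda$, as $\Rad(\Gamma)$ is amenable. Since $\tau\otimes\tau^{\op}$ is faithful and $\varphi\leq1_{\Rad(\Gamma)}$,
$$\norm{\Pi(\mu)}=\lim_n\Big(\sum_g\mu^{*2n}(g)\varphi(g)\Big)^{\frac1{2n}}\leq\sup_n\mu^{*2n}(\Rad(\Gamma))^{\frac1{2n}}\leq\norm{\sigma(\mu)}\leq\norm{\lambda(\mu)}.$$
The reverse inequality is part of \eqref{eq:group}.
\end{proof}

\begin{remark}\label{rem:char}
Let $\chi$ be a conjugation-invariant positive definite function with $\chi(e)=1$, let $\pi$ be its GNS representation, and let $\mu$ be symmetric and generating. Condition (2) holds, so that $\chi$ vanishes outside $\Rad(\Gamma)$, in each of the following cases.
\begin{itemize}
\item $\pi$ is weakly contained in $\lambda$. Then so is $\pi\otimes\bar\pi$, by Fell's absorption principle. This is the situation of \cite{BKKO17}.
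\item $\chi\geq0$ and $\lim_n\big(\sum_g\mu^{*2n}(g)\chi(g)\big)^{1/2n}\leq\norm{\lambda(\mu)}$. Here one uses $\chi^2\leq\chi$. This extends \cite[Theorem 2.1]{CC22} to all groups. For an invariant random subgroup $L$ and $\chi(g)=\mathbb P(g\in L)$, it recovers the theorems of \cite{AGV14,BDL16} for countable groups.
\end{itemize}
\end{remark}

\subsection{Free groups: the lower bound}

For an integer $R\geq2$, define $f_R(x)=F(l(x))$ on $\Fb_N$, where
$$F(n)=\sqrt{\frac{2q}{(q+1)R}}\;q^{-n/2}\sin\frac{\pi n}R\quad(0\leq n\leq R),\qquad F(n)=0\quad(n>R).$$
Such functions are classical in proofs of the Alon--Boppana bound, see \cite{Fri93}. The sphere of radius $n\geq1$ has $(q+1)q^{n-1}$ elements, so $f_R\in\Sp$. For $0<n<R$ we have $F(n-1)+qF(n+1)=2\sqrt q\cos(\pi/R)F(n)$, and therefore
\begin{equation}\label{eq:rayleigh}
\ip{\lambda(a)f_R}{f_R}=2\sqrt q\cos(\pi/R).
\end{equation}

\begin{lemma}\label{lem:count}
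There are numbers $c_R\geq0$, depending only on $R$ and tending to $1/16$, with the following property. If $w\in\Fb_N$ is cyclically reduced, of length $1\leq\ell\leq\sqrt R$ and with first letter $s$, then
$$2\sum_xK_{f_R,\lambda(s)f_R}(x,wx)\geq c_R\,q^{(1-\ell)/2}.$$
\end{lemma}

\begin{proof}
We write $K$ for $K_{f_R,\lambda(s)f_R}$, and $o(1)$ for quantities which tend to $0$ as $R\to\infty$, uniformly in all other parameters. Let $m=\lfloor\ell/2\rfloor$ and write $w=w_1w_2^{-1}$ without cancellation, with $l(w_2)=m$.

Fix an integer $n\in[\sqrt R,R-\sqrt R]$. Consider the elements $x=w_2z$ such that $l(z)=n-m$, there is no cancellation in $w_1z$ or $w_2z$, and $x$ does not begin with $s$. If $\ell\geq2$, the last condition is automatic since $w$ is cyclically reduced. If $\ell=1$, the conditions say that $z$ does not begin with $s^{\pm1}$. In both cases at most two first letters are forbidden for $z$, so there are at least $(q-1)q^{n-m-1}$ such elements $x$.

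For each of them, $l(x)=n$, $l(s^{-1}x)=n+1$, and $wx=w_1z$ begins with $s$. The length of $wx$ is $n$ if $\ell$ is even and $n+1$ if $\ell$ is odd. Hence
$$K(x,wx)=\begin{cases}\frac14F(n)F(n-1)\,\kappa\big(F(n+1)/F(n-1)\big)&\text{if $\ell$ is even},\\[1mm]
F(n)^2\,\kappa\big(F(n+1)/F(n)\big)&\text{if $\ell$ is odd}.\end{cases}$$
In our range of $n$, $F(n\pm1)=(1+o(1))q^{\mp1/2}F(n)$. Since $q\geq3$, $\frac14\kappa(1/3)=\frac1{16}$ and $\kappa(1/\sqrt3)=(2-\sqrt3)^2>\frac1{16}$, we get in both cases
$$K(x,wx)\geq\p{\tfrac1{16}-o(1)}q^{m+(1-\ell)/2}F(n)^2.$$
Summing over $x$ and then over $n$,
$$\sum_xK(x,wx)\geq\p{\tfrac1{16}-o(1)}q^{(1-\ell)/2}\,\frac{q-1}{q+1}\cdot\frac2R\sum_{\sqrt R\leq n\leq R-\sqrt R}\sin^2\frac{\pi n}R.$$
The last sum is $(1-o(1))R/2$, and $\frac{q-1}{q+1}\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free} (1)]
Passing to a cyclically reduced conjugate of $w$ preserves $\tau(w(u))$ and does not increase the length. We may thus assume that $w$ is cyclically reduced. Let $s$ be its first letter. In \eqref{eq:test}, keep only the two equal terms $D_{f_R}(s)$ and $D_{f_R}(s^{-1})$. By \eqref{eq:defect}, \eqref{eq:rayleigh} and Lemma \ref{lem:count},
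\begin{equation}\label{eq:finiteR}
\ip{\Pi(a)T_{f_R}}{T_{f_R}}\geq2\sqrt q\cos(\pi/R)+c_R\md{\tau(w(u))}^2q^{(1-\ell)/2}\qquad(R\geq2,\ \ell\leq\sqrt R).
\end{equation}
It remains to let $R\to\infty$.
\end{proof}

\begin{remark}\label{rem:IRS}
Let $L$ be an invariant random subgroup of $\Fb_N$. Take for $\pi$ the representation on $\ell^2(\Fb_N/L)$, and $\xi=\delta_L$. Then $T_f$ is diagonal, and the restriction of $\Pi$ to diagonal operators is $\pi$. Moreover $\omega_w(x)$ has expectation $\mathbb P(w\in L)$ for all $x$. Taking expectations in the same proof, we find for $w\neq e$
$$\mathbb E\norm{\pi(a)}\geq2\sqrt q+\tfrac1{16}\,\mathbb P(w\in L)\,q^{(1-l(w))/2}.$$
\end{remark}

One can also control all the moments of a given length together.

\begin{prop}\label{prop:sphere}
Let $u_1,\dots,u_N\in\U(\M)$ and write $\Lambda(u)=2\sqrt q\cosh\e$. For every $\ell\geq1$,
$$\sum_{l(w)=\ell}\md{\tau(w(u))}^2\leq200\,(\ell+1)\,q^{\ell/2}\big(\cosh(\ell\e)-1\big).$$
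\end{prop}

\begin{proof}
The sum of the words of length $\ell$ is $Y_\ell(a)$, where $Y_1(x)=x$, $Y_2(x)=x^2-q-1$ and $Y_{\ell+1}=xY_\ell-qY_{\ell-1}$ for $\ell\geq2$. Solving the recursion gives, for $z\in\Cb$,
$$Y_\ell(2\sqrt q\cosh z)=q^{\ell/2}\Big(2\cosh(\ell z)+(1-q^{-1})\sum_{j=1}^{\ell-1}\cosh((\ell-2j)z)\Big).$$
In particular $\norm{\Pi(Y_\ell(a))}\leq Y_\ell(\Lambda(u))$. By \eqref{eq:rayleigh}, $\lambda(a)f_R-2\sqrt qf_R\to0$, so $\ip{\lambda(Y_\ell(a))f_R}{f_R}\to Y_\ell(2\sqrt q)$. As $f_R$ is radial, $\ip{\lambda(w)f_R}{f_R}$ depends only on $l(w)$. For $l(w)=\ell$ it therefore tends to
$$\frac{Y_\ell(2\sqrt q)}{(q+1)q^{\ell-1}}=\p{1+\ell\,\frac{q-1}{q+1}}q^{-\ell/2}\leq\p{\frac{2\sqrt q}{q+1}}^\ell\leq\frac{\sqrt3}2.$$
Apply \eqref{eq:test} and \eqref{eq:tracial} to the counting measure on the sphere and let $R\to\infty$:
$$\kappa(\sqrt3/2)\sum_{l(w)=\ell}\varphi(w)\leq Y_\ell(\Lambda(u))-Y_\ell(2\sqrt q)\leq(\ell+1)q^{\ell/2}\big(\cosh(\ell\e)-1\big).$$
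Finally, $1/\kappa(\sqrt3/2)=(2+\sqrt3)^4<200$.
\end{proof}

\subsection{Free groups: optimality}

Our examples are free unitaries of which only the first is not Haar. Their tensor squares need not be free, so the norm has to be estimated directly. We combine a Schur test with the usual projections in the free product Hilbert space \cite{VDN92}. Set $r=q^{-1/2}$ and consider the Poisson kernel
$$P(z,z')=\frac{1-r^2}{|1-rz\overline{z'}|^2}=\sum_{n\in\Zb}r^{\md n}(z\overline{z'})^n\qquad(z,z'\in\Tb).$$

\begin{lemma}\label{lem:upper}
Let $\nu$ be a probability measure on $\Tb$ and $\delta\geq0$. Suppose that some continuous function $h>0$ satisfies
\begin{equation}\label{eq:schur}
\int P(z,z')\big(h(z)+h(z')\big)\,d\nu(z')\leq2(1+\delta)h(z)\qquad\text{for $\nu$-almost all }z.
\end{equation}
If $u_1,\dots,u_N$ are free, $u_1$ has distribution $\nu$ and $u_2,\dots,u_N$ are Haar unitaries, then $\Lambda(u)\leq(2+\delta)\sqrt q$.
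\end{lemma}

\begin{proof}
Let $E$ be the projection of $L^2(\nu)$ onto the constants. On $L^2(\nu\otimes\nu)$, let $G=\frac12(E\otimes1+1\otimes E)$ and let $V$ be the multiplication by $z\overline{z'}$. For $\Phi\in L^2(\nu\otimes\nu)$, \eqref{eq:schur} and the Cauchy--Schwarz inequality give
$$\md{\int\Phi(z,z')\,d\nu(z')}^2\leq2(1+\delta)\int\frac{h(z)}{h(z)+h(z')}\,\frac{\md{\Phi(z,z')}^2}{P(z,z')}\,d\nu(z').$$
Integrate in $z$, and add the same inequality with the roles of the variables exchanged. The two weights add up to $1$, so $G$ is at most the multiplication by $(1+\delta)/P$. Since $r^{-1}+r-V-V^*$ is the multiplication by $(r^{-1}-r)/P$, we obtain
\begin{equation}\label{eq:V}
V+V^*\leq r^{-1}+r-\frac{r^{-1}-r}{1+\delta}\,G\leq r^{-1}+r-(r^{-1}-r)(G-\delta).
\end{equation}
For the Haar measure, this holds with $h=1$ and $\delta=0$.

Let $\nu_i$ be the distribution of $u_i$ and let $H$ be the free product of the pointed Hilbert spaces $(L^2(\nu_i),1)$. Let $E_i$ be the projection onto the subspace $H(i)$ spanned by the vacuum vector and the reduced tensors whose first index is not $i$. The projections $1-E_i$ are pairwise orthogonal, so the operators $G_i=\frac12(E_i\otimes1+1\otimes\bar E_i)$ on $H\otimes\bar H$ satisfy $\sum_iG_i\geq N-1$. In the canonical decomposition $H=L^2(\nu_i)\otimes H(i)$, the unitary $u_i$ is the multiplication by $z$ on the first factor, and $E_i=E\otimes1$. Hence \eqref{eq:V} holds for $u_i\otimes\bar u_i$ and $G_i$, with $0$ in place of $\delta$ when $i\geq2$. Summing over $i$,
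$$\Pi(a)\leq N(r^{-1}+r)-(r^{-1}-r)(N-1-\delta)\leq r^{-1}+qr+\delta r^{-1}=(2+\delta)\sqrt q.$$
This also bounds the norm. Indeed $\Pi(a)$ commutes with $T\mapsto T^*$, and for self-adjoint $T$ the decomposition $T=T_+-T_-$ shows that $\md{\ip{\Pi(a)T}{T}}\leq\ip{\Pi(a)\md T}{\md T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free} (2)]
Put $\gamma=r^\ell\leq1/\sqrt3$. By Lemma \ref{lem:upper}, it is enough to find $\nu$ such that $\int z^\ell d\nu\geq t$ and \eqref{eq:schur} holds with $\delta\leq720\,t^2\gamma$.

If $t\geq1/12$, let $\nu$ be uniform on the $\ell$-th roots of unity and let $h=1$. On the support of $\nu$ we have $\int P(z,z')d\nu(z')=\frac{1+\gamma}{1-\gamma}$. We can thus take $\delta=\frac{2\gamma}{1-\gamma}\leq5\gamma\leq720\,t^2\gamma$.

If $t<1/12$, write $c(z)=\re z^\ell$ and let $\nu$ have density $1+2tc$ with respect to the Haar measure, so that $\int z^\ell d\nu=t$. Take $h=1+2bc$ with $b=\frac{2t\gamma}{1-\gamma}$. Then $b\leq5t\gamma\leq1/4$, and $h\geq1/2$. The Poisson integral of $c$ is $\gamma c$. Using $c^2\leq1$, we get
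\begin{align*}
h(z)\int P(z,z')\,d\nu(z')&\leq1+2(b+t\gamma)c(z)+4bt,\\
\int P(z,z')h(z')\,d\nu(z')&\leq1+2(b+t)\gamma c(z)+4bt.
\end{align*}
By the choice of $b$, the right-hand sides add up to $2h(z)+8bt\leq2(1+8bt)h(z)$. So we can take $\delta=8bt\leq40\,t^2\gamma$.
\end{proof}

\subsection{Non-tracial states}

\begin{proof}[Proof of Theorem \ref{thm:state}]
We apply Section \ref{sec:approach} to the GNS representation of $\phi$ and its cyclic vector. Passing to this representation does not increase minimal tensor norms, so $\norm{\Pi(\mu)}\leq\norm{\lambda(\mu)}=:\rho$. With $\phi_x=\phi(\pi(x)^*\,\cdot\,\pi(x))$, we have $\omega_g(x)=\md{\phi_x(\pi(g))}^2$.

\smallskip
\emph{Test functions.} By \eqref{eq:sup}, there are $h_n\in\Sp$ such that $\lambda(\mu)h_n-\rho h_n\to0$. Let $f_n\in\Sp$ be the normalization of $\lambda(\mu')h_n$. Then $f_n>0$ everywhere and $f_n-h_n\to0$, so $\ip{\lambda(\mu')f_n}{f_n}\to\norm{\lambda(\mu')}$. Since $\mu'$ has full support and defects are non-negative, \eqref{eq:test} and \eqref{eq:full} imply that
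\begin{equation}\label{eq:Dzero}
D_{f_n}(s)\to0\qquad(s\in\Gamma).
\end{equation}
Moreover $(2-\lambda(\mu))f_n\geq0$ pointwise, hence $\lambda(\mu^{*j})f_n\leq2^jf_n$ for all $j$. As $\mu$ is symmetric and generating, there are constants $C_g$, independent of $n$ and $x$, such that
\begin{equation}\label{eq:harnack}
C_g^{-1}f_n(x)\leq f_n(gx)\leq C_gf_n(x).
\end{equation}

\smallskip
\emph{Almost invariance.} We claim that for all $s,g\in\Gamma$,
\begin{equation}\label{eq:claim}
\sum_x\omega_g(x)\big(f_n(sgx)-f_n(sx)\big)^2\to0.
\end{equation}
Write $f=f_n$ and $\Delta(x)=f(sgx)-f(gx)f(sx)/f(x)$. Then
$$K_{f,\lambda(s^{-1})f}(x,gx)=\frac{f(x)^3f(sgx)}{(f(x)+f(gx))^2(f(sx)+f(sgx))^2}\,\Delta(x)^2.$$
By \eqref{eq:harnack}, the fraction is bounded below by a positive constant independent of $n$ and $x$. So \eqref{eq:defect} and \eqref{eq:Dzero} give $\sum_x\omega_g(x)\Delta(x)^2\to0$. Now
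$$f(sgx)-f(sx)=\Delta(x)+\frac{f(sx)}{f(x)}\big(f(gx)-f(x)\big),$$
and the last term is controlled by \eqref{eq:harnack}, \eqref{eq:almostinv} and \eqref{eq:Dzero}. This proves \eqref{eq:claim}.

\smallskip
\emph{Non-amenable subgroups.} Let $S\subset\Gamma$ be a finite symmetric set generating a non-amenable subgroup, and let $\omega_S=\prod_{g\in S}\omega_g$. For $g_1,\dots,g_j\in S$, apply \eqref{eq:claim} with $s=g_1\cdots g_{i-1}$ and $g=g_i$, for $1\leq i\leq j$. Since $\omega_S\leq\omega_{g_i}$, the triangle inequality gives
$$\sum_x\omega_S(x)\big(f_n(g_1\cdots g_jx)-f_n(x)\big)^2\to0.$$
If $\nu$ is the uniform probability measure on $S$, it follows that $\omega_S^{1/2}(\lambda(\nu)^jf_n-f_n)\to0$ in $\ell^2(\Gamma)$. Hence $\limsup_n\|\omega_S^{1/2}f_n\|_2\leq\norm{\lambda(\nu)}^j$ for every $j$. By Kesten's criterion $\norm{\lambda(\nu)}<1$, so
\begin{equation}\label{eq:small}
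\sum_x\omega_S(x)f_n(x)^2\to0.
\end{equation}

\smallskip
\emph{Conclusion.} Enumerate all such sets as $S_1,S_2,\dots$ (if there are none, $\Gamma$ is amenable and there is nothing to prove). The function
$$W(\psi)=\sum_k2^{-k}\prod_{g\in S_k}\md{\psi(\pi(g))}^2$$
is weak$^*$ continuous on the state space. By \eqref{eq:small}, $\sum_xf_n(x)^2W(\phi_x)\to0$, so $\inf_xW(\phi_x)=0$. By compactness, $W(\phi')=0$ for some $\phi'$ in the closure of $\{\phi_x:x\in\Gamma\}$. The support of $\phi'\circ\pi$ is symmetric and contains no $S_k$. The subgroup it generates is thus a directed union of amenable groups, and is amenable.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:notrace}]
Let $I$ be a proper closed ideal of $C^*(u_1,\dots,u_N)$, possibly zero, and let $\phi$ be a state vanishing on $I$. The state $\phi'$ given by Theorem \ref{thm:state} vanishes on $I$, and so does its GNS representation $\sigma$. As a representation of $\Fb_N$, $\sigma$ is induced from an amenable subgroup, hence weakly contained in $\lambda$. Since $C^*_r(\Fb_N)$ is simple \cite{Pow75}, $\lambda(s_i)\mapsto\sigma(u_i)$ extends to an isomorphism. Composing $\sigma$ with its inverse gives the required homomorphism. It does not depend on $I$, and its kernel contains $I$.
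\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pisier}]
Normalize so that $\sum_ic_i=1$. The elements $s_1^{-1}s_i$, $2\leq i\leq n$, freely generate a group $\Gamma$ of rank at least $2$, so $\Rad(\Gamma)=\{e\}$. The measure $\mu=\sum_{i,j}c_ic_j\delta_{s_i^{-1}s_j}$ is symmetric and generates $\Gamma$. If $\pi(s_1^{-1}s_i)=u_1^*u_i$, the squares of the two norms in the statement are $\norm{\Pi(\mu)}$ and $\norm{\lambda(\mu)}$. Apply Theorem \ref{thm:group}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
Fix $R_0\geq2$ such that $c_R\geq1/20$ for $R\geq R_0$, and take $R=\lfloor\frac12\log_qd\rfloor$. If $R<R_0$, the claimed lower bound is negative once $C$ is large. Assume that $R\geq R_0$.

Here $H=L^2(M_d,\tr)=\Cb^d\otimes\Cb^d$, and the $u_i$ act on the first factor. The operator $T=T_{f_R}\in M_d\otimes M_d$ has rank at most $\md{\operatorname{supp}f_R}\leq2q^{R-1}$. Its orthogonal projection onto $1\otimes M_d$ is $1\otimes y$, where $y=(\tr\otimes\mathrm{id})(T)\geq0$, and
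$$\norm{1\otimes y}_2^2\leq d\,(\Tr y)^2=\frac{(\Tr T)^2}d\leq\frac{\operatorname{rank}T}d\leq2q^{-R-1}.$$
The operator $\Pi(a)$ acts as $q+1$ on $1\otimes M_d$, and has norm $\Lambda_0(u)$ on the orthogonal complement. Therefore
$$\Lambda_0(u)\geq\ip{\Pi(a)T}{T}-3q^{-R}.$$
If $l(w)\leq\sqrt R$, we conclude by \eqref{eq:finiteR}, since $1-\cos(\pi/R)$ and $q^{-R}$ are $O(R^{-2})$. If $l(w)>\sqrt R$, then $q^{(1-l(w))/2}\leq\sqrt q\,3^{-\sqrt R/2}=O(\sqrt q\,R^{-2})$ is absorbed by the error term, and the bound $\ip{\Pi(a)T}{T}\geq2\sqrt q\cos(\pi/R)$ suffices.
\end{proof}

\end{document}
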